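\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Braid}{\underline{\mathrm{Braid}}}
\newcommand{\rdim}{\underline{\dim}}
\newcommand{\Mod}[1]{{}_{#1}\mathbb{M}}
\newcommand{\bi}{\bar{\imath}}
\newcommand{\bj}{\bar{\jmath}}
\newcommand{\bl}{\bar{l}}

\begin{document}

\title{\bf \Large A short proof of monoidal invariance for the polynomial invariants of a semisimple and cosemisimple Hopf algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wakui attached polynomials $P_A^{(d)}(x)$ to a semisimple and cosemisimple Hopf algebra $A$ of finite dimension, and proved that they depend only on the representation category of $A$. We derive this theorem, over an arbitrary field, from one elementary fact: a monoidal equivalence preserves characteristic polynomials of endomorphisms. We also give a short proof of his application, that the polynomials distinguish certain Hopf algebras with isomorphic representation rings.
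\end{abstract}

{\small {\bf Mathematics Subject Classifications (2020):} 16T05, 18M15}

\section{Introduction}

Deciding whether two Hopf algebras over a field $\kk$ have monoidally equivalent representation categories is hard in general, although Schauenburg~\cite{Sc} has described all such equivalences by bi-Galois objects. One therefore looks for computable invariants. For a semisimple and cosemisimple Hopf algebra $A$ of finite dimension, Wakui~\cite{W} defined polynomials $P_A^{(d)}(x)$ from the traces of Drinfel'd elements on the absolutely simple modules of dimension $d$. His main theorem \cite[Theorem 2.6]{W} says that they are invariants of the monoidal category of $A$-modules.

The proof in \cite{W} has two independent halves. Dimensions of modules are compared by Schauenburg's classification, and traces of Drinfel'd elements are compared by transporting dual objects with their evaluation and coevaluation morphisms. For the first half one may instead use Frobenius--Perron dimensions \cite[Section 4.5]{EGNO}, or the theorem that an equivalence comes from a gauge transformation. Ng and Schauenburg \cite[Theorem 2.2]{NS} prove the latter by Morita theory and the Krull--Schmidt theorem.

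In this paper both halves follow from one lemma, and none of these tools is needed. Tensoring with the regular module shows that an endomorphism and its image under an equivalence have characteristic polynomials with a common power. Being monic, the two polynomials are equal. The degree gives the dimension. The next coefficient, for the inverse of the braiding of $M\otimes M$, gives the trace of the Drinfel'd element on $M$.

The closest earlier arguments are the following. Tensoring with the regular module is also the starting point of \cite[Theorem 2.2]{NS}. Shimizu \cite[Subsection 2.2]{Sh1} shows by cleftness of bi-Galois objects that an equivalence commutes with the forgetful functors, which implies our lemma. He uses this to obtain invariants from traces of braids, and expresses some of these traces by the Drinfel'd element \cite[Subsection 4.2]{Sh1}. Our simplification is that only characteristic polynomials need to be compared, and that these can be compared directly.

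Wakui's main application is that certain Hopf algebras $A_{Nn}$ of Suzuki~\cite{Suz} and certain group algebras $\kk[G_{Nn}]$ have isomorphic representation rings but inequivalent representation categories. He obtains it from the classification of all braidings on both sides, a self-duality theorem, and the full fusion rules \cite[Sections 4--6]{W}. We show that a single root of $P_{A_{Nn}}^{(2)}(x)$ suffices: its order does not divide the exponent of $G_{Nn}$. This is in the spirit of Etingof and Gelaki's use of the exponent as an invariant \cite{EG2}. For the Frobenius--Schur indicators of Suzuki's algebras see \cite{Sh2}.

The paper is arranged as follows. Section~2 recalls the polynomials and contains the whole proof of the main theorem. Section~3 treats the examples, and Section~4 is an appendix comparing their representation rings. The results of \cite{W} on integrality and extension of the base field, and its closed formulas for the polynomials, are neither used nor reproved.

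Throughout, $\otimes$ is taken over $\kk$, and $\Delta$, $\varepsilon$, $S$ denote the coproduct, counit and antipode. We write $\Delta(a)=\sum a_{(1)}\otimes a_{(2)}$, and $\Mod{A}$ is the $\kk$-linear monoidal category of left $A$-modules. For an endomorphism $f$ of a finite-dimensional vector space, $\chi_f(x)=\det(x\,\id-f)$. Our general reference is Kassel's book \cite{K}.

\section{Definition and invariance of polynomial invariants}

Let us first recall the terminology. A \textit{universal $R$-matrix} of a Hopf algebra $A$ is an invertible element $R=\sum_i\alpha_i\otimes\beta_i$ of $A\otimes A$ with
$$\Delta^{\mathrm{cop}}(a)R=R\Delta(a)\quad(a\in A),\qquad (\Delta\otimes\id)(R)=R_{13}R_{23},\qquad (\id\otimes\Delta)(R)=R_{13}R_{12}.$$
Let $\Braid(A)$ be the set of these elements. We use the following standard facts \cite[Sections VIII.2, VIII.4 and XIII.1]{K}.
\begin{enumerate}
\item[(i)] The formula $c_{X,Y}(v\otimes v')=\sum_i\beta_iv'\otimes\alpha_iv$ gives a bijection from $\Braid(A)$ to the set of braidings of $\Mod{A}$.
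\item[(ii)] $(\id\otimes\varepsilon)(R)=1$ and $R^{-1}=\sum_i\alpha_i\otimes S^{-1}(\beta_i)$.
\item[(iii)] The \textit{Drinfel'd element} $u=\sum_iS(\beta_i)\alpha_i$ is invertible, and $S^2(a)=uau^{-1}$ for all $a\in A$.
\end{enumerate}
The \textit{$R$-dimension} $\rdim_RM$ of a finite-dimensional $A$-module $M$ is the trace of $u$ on $M$. The definition of the polynomials rests on the next result.

\begin{thm}[{\bf Etingof and Gelaki} {\cite[Corollaries 1.5 and 3.2]{EG1}}]\label{EG}
Let $A$ be a semisimple and cosemisimple Hopf algebra of finite dimension over $\kk$. Then $\Braid(A)$ is finite, $S^2=\id$, and $(\dim M)1_{\kk}\neq0$ for every absolutely simple $A$-module $M$.
\end{thm}

For such an $A$ and a positive integer $d$, Wakui's polynomial is
\begin{equation}\label{def}
P_A^{(d)}(x)=\prod_{M}\ \prod_{R\in\Braid(A)}\Bigl(x-\frac{\rdim_RM}{\dim M}\Bigr)\ \in\ \kk[x].
\end{equation}
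Here $M$ runs over the isomorphism classes of absolutely simple $A$-modules of dimension $d$, and an empty product is $1$.

Hopf algebras $A$ and $B$ are \textit{monoidally Morita equivalent} if there is a $\kk$-linear monoidal equivalence $F:\Mod{A}\to\Mod{B}$. We denote its structure isomorphisms by $\phi_{X,Y}:F(X)\otimes F(Y)\to F(X\otimes Y)$. If $A$ and $B$ are finite-dimensional, then $F$ preserves finite-dimensional modules, since these are the modules of finite length.

\begin{lem}\label{key}
Let $A$ and $B$ be finite-dimensional Hopf algebras, and $F:\Mod{A}\to\Mod{B}$ a $\kk$-linear monoidal equivalence. Then $\chi_{F(f)}(x)=\chi_f(x)$ for every endomorphism $f$ of a finite-dimensional $A$-module $X$. In particular,
$$\dim F(X)=\dim X\qquad\text{and}\qquad\Tr F(f)=\Tr f.$$
\end{lem}

\begin{proof}
Put $Q=F(A)$ and $q=\dim Q\geq1$. Let $(\lambda_{ij})$ be the matrix of $f$ in a basis $v_1,\dots,v_m$ of $X$. The $A$-module $A\otimes X$ is free on $1\otimes v_1,\dots,1\otimes v_m$, because the map $a\otimes v\mapsto\sum a_{(1)}\otimes a_{(2)}v$ has the inverse $a\otimes v\mapsto\sum a_{(1)}\otimes S(a_{(2)})v$. In this free basis $\id_A\otimes f$ has the same scalar matrix $(\lambda_{ij})$. As $F$ is $\kk$-linear, $F(\id_A\otimes f)$ is therefore conjugate to the endomorphism $(\lambda_{ij}\id_Q)$ of $Q^{\oplus m}$. By naturality of $\phi_{A,X}$, it is also conjugate to $\id_Q\otimes F(f)$. Hence
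$$\chi_f(x)^q=\chi_{F(f)}(x)^q.$$
Both polynomials are monic, so they are equal by unique factorization in $\kk[x]$, whatever the characteristic of $\kk$.
\end{proof}

\begin{lem}[{cf.\ \cite[Subsection 4.2]{Sh1}}]\label{trace}
Let $A$ be a Hopf algebra with $S^2=\id$, and $c$ the braiding given by $R\in\Braid(A)$. Then $\rdim_RM=\Tr(c_{M,M}^{-1})$ for every finite-dimensional $A$-module $M$.
\end{lem}

\begin{proof}
By (i) and (ii), $c_{M,M}^{-1}(v\otimes v')=\sum_i\alpha_iv'\otimes S(\beta_i)v$. For matrices $f$ and $g$, the map $v\otimes v'\mapsto fv'\otimes gv$ has trace $\sum_{j,l}f_{jl}g_{lj}=\Tr(gf)$. Thus $\Tr(c_{M,M}^{-1})$ is the trace of $\sum_iS(\beta_i)\alpha_i=u$ on $M$.
\end{proof}

\begin{thm}[{\bf Wakui}]\label{main}
Let $A$ and $B$ be monoidally Morita equivalent Hopf algebras over an arbitrary field, both finite-dimensional, semisimple and cosemisimple. Then $P_A^{(d)}(x)=P_B^{(d)}(x)$ for all $d\geq1$.
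\end{thm}

\begin{proof}
Let $F:\Mod{A}\to\Mod{B}$ be a $\kk$-linear monoidal equivalence. It preserves simple modules and their endomorphism algebras, and by Lemma~\ref{key} it preserves dimensions. So it gives a bijection between the classes of absolutely simple modules of dimension $d$ over $A$ and over $B$.

Since $F$ is an equivalence, the formula
\begin{equation}\label{transport}
c'_{F(X),F(Y)}=\phi_{Y,X}^{-1}\circ F(c_{X,Y})\circ\phi_{X,Y}
\end{equation}
matches the natural isomorphisms $c_{X,Y}:X\otimes Y\to Y\otimes X$ of $\Mod{A}$ bijectively with those of $\Mod{B}$. The hexagon identities for $c$ and $c'$ are equivalent, because $\phi$ respects associativity. By (i) we get a bijection $R\mapsto R'$ from $\Braid(A)$ to $\Braid(B)$. Now Lemma~\ref{trace}, (\ref{transport}) and Lemma~\ref{key} give
$$\rdim_{R'}F(M)=\Tr\bigl((c'_{F(M),F(M)})^{-1}\bigr)=\Tr F(c_{M,M}^{-1})=\Tr(c_{M,M}^{-1})=\rdim_RM.$$
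Hence the products (\ref{def}) for $A$ and $B$ agree factor by factor.
\end{proof}

\begin{rem}\rm
The equality $S^2=\id$ is no additional input. It is already needed for (\ref{def}) to make sense, since \cite{EG1} deduces from it that the denominators are nonzero. It enters our proof only through Lemma~\ref{trace}. Without it, Lemma~\ref{key} and (\ref{transport}) still show, for arbitrary finite-dimensional Hopf algebras, that $c_{M,M}$ and $c'_{F(M),F(M)}$ have the same characteristic polynomial.
\end{rem}

\section{Examples}

From now on $N\geq1$ is odd, $n\geq2$ is even, and $\kk$ contains a primitive $4nN$-th root of unity. In particular its characteristic does not divide $2nN$. We fix a primitive $4n$-th root of unity $\omega$, and set
$$G_{Nn}=\langle s,t\mid s^2=t^2=(st)^{2n}=1\rangle\times\langle g\mid g^N=1\rangle,\qquad w=st,\qquad z=w^n.$$
This is the group of \cite[Subsection 5.3]{W}, where the generators are $t$, $w$ and $h=zg$. Let $\tau$ be the automorphism that exchanges $s$ and $t$ and fixes $g$. It inverts $w$ and fixes the central involution $z$.

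\subsection{The Hopf algebra $A_{Nn}$}

Suzuki's Hopf algebra $A_{Nn}=A_{Nn}^{+-}$ \cite{Suz} has generators $x_{11},x_{12},x_{21},x_{22}$ and relations
\begin{gather*}
x_{ij}x_{lm}=0\quad(i+j+l+m\text{ odd}),\qquad x_{11}^2=x_{22}^2,\qquad x_{12}^2=x_{21}^2,\qquad x_{11}^{2N}+x_{12}^{2N}=1,\\
(x_{11}x_{22})^{n/2}=(x_{22}x_{11})^{n/2},\qquad (x_{21}x_{12})^{n/2}=-(x_{12}x_{21})^{n/2},
\end{gather*}
with $\Delta(x_{ij})=x_{i1}\otimes x_{1j}+x_{i2}\otimes x_{2j}$ and $\varepsilon(x_{ij})=\delta_{ij}$. The following description is due to Masuoka~\cite{M} for $N=1$. It appears with other generators in \cite[Subsection 6.1]{W}.

\begin{lem}\label{model}
The algebra $A_{Nn}$ can be identified with $\kk[G_{Nn}]$ in such a way that
\begin{equation}\label{coprod}
\Delta(\gamma)=\gamma\otimes e_0\gamma+\tau(\gamma)\otimes e_1\gamma,\qquad\varepsilon(\gamma)=1\qquad(\gamma\in G_{Nn}),
\end{equation}
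where $e_0=\frac{1+z}{2}$ and $e_1=\frac{1-z}{2}$. It is semisimple and cosemisimple.
\end{lem}

\begin{proof}
Put $e_0=x_{11}^{2N}$ and $e_1=x_{12}^{2N}$. Their sum is $1$. On both sides, $e_0$ annihilates $x_{12},x_{21}$ and $e_1$ annihilates $x_{11},x_{22}$. So they are orthogonal central idempotents. Put $z=e_0-e_1$, $p=x_{11}+x_{21}$ and $q=x_{22}+x_{12}$. Then $x_{11},x_{21},x_{22},x_{12}$ are $e_0p,e_1p,e_0q,e_1q$. Taking $e_0$- and $e_1$-components shows that Suzuki's relations are equivalent to
$$z\text{ central},\qquad z^2=1,\qquad p^2=q^2,\qquad p^{2N}=1,\qquad(pq)^{n/2}=z(qp)^{n/2}.$$
Substitute $g=p^2$, $s=p^N$, $t=q^N$, so that $p=sg^{(N+1)/2}$ and $q=tg^{(N+1)/2}$. The last relation becomes $z=(st)^n$, and we obtain the presentation of $G_{Nn}$.

The definition of $\Delta$ gives $\Delta(p)=p\otimes e_0p+q\otimes e_1p$ and $\Delta(q)=q\otimes e_0q+p\otimes e_1q$. So (\ref{coprod}) holds for the generators $p$ and $q$ of $G_{Nn}$, and then for all $\gamma$ by multiplicativity. Semisimplicity is Maschke's theorem. Finally, the functional $\lambda(\gamma)=\delta_{\gamma,1}$ satisfies $(\lambda\otimes\id)\Delta(a)=\lambda(a)1$ and $\lambda(1)=1$. This gives cosemisimplicity by the dual Maschke theorem.
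\end{proof}

For a module $X$ and $i\in\mathbb{Z}$, let $X_i$ be the subspace on which $w$ acts as $\omega^{2i}$. We call $i$ the \textit{weight}; it matters only modulo $2n$. The module $X$ is the direct sum of its weight spaces, $sX_i=X_{-i}$, and $z$ acts on $X_i$ as $(-1)^i$. Let $\bi\in\{0,1\}$ be the parity of $i$, and put $i*j=(-1)^ji+j$. For $v\in X_i$ and $v'\in Y_j$, formula (\ref{coprod}) and $\tau(s)=sw$ give
\begin{equation}\label{action}
v\otimes v'\in(X\otimes Y)_{i*j},\qquad s(v\otimes v')=\omega^{2i\bj}\,sv\otimes sv',\qquad g(v\otimes v')=gv\otimes gv'.
\end{equation}

All universal $R$-matrices of $A_{Nn}$ are known from \cite{Suz,W}; see also \cite{Z}. We need only one, and we verify it directly.

\begin{lem}\label{root}
Put $b(i,j)=(-1)^jij+i\bj+\bi j$. Then
$$c_{X,Y}(v\otimes v')=\omega^{b(i,j)}\,s^iv'\otimes s^jv\qquad(v\in X_i,\ v'\in Y_j)$$
is a braiding of $\Mod{A_{Nn}}$, and $\omega^{-1}$ is a root of $P_{A_{Nn}}^{(2)}(x)$.
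\end{lem}

\begin{proof}
Adding $2n$ to $i$ or $j$ changes $b(i,j)$ by a multiple of $4n$, so $c$ is well defined. It is clearly natural and bijective. By (\ref{action}) it commutes with $g$. It commutes with $w$, since $s^iv'\otimes s^jv$ has weight $((-1)^ij)*((-1)^ji)=i*j$.

It remains to check that $c$ commutes with $s$, and that
$$c_{X,Y\otimes Z}=(\id\otimes c_{X,Z})(c_{X,Y}\otimes\id),\qquad c_{X\otimes Y,Z}=(c_{X,Z}\otimes\id)(\id\otimes c_{Y,Z}).$$
Evaluate on vectors of weights $i,j,l$ by (\ref{action}), and compare the exponents of $\omega$. The three conditions then follow, in this order, from
\begin{align*}
b(-i,-j)+2i\bj&=b(i,j)-2\bi j,\\
b(i,j*l)+2\bi j\bl&=b(i,j)+b((-1)^ji,l),\\
b(i*j,l)+2i\bj\,\bl&=b(j,l)+b(i,(-1)^jl).
\end{align*}
Using $(-1)^j=1-2\bj$ and $\overline{i+j}=\bj+(-1)^j\bi$, the two sides of these equations both expand to, respectively,
\begin{gather*}
(-1)^jij+i\bj-\bi j,\\
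(-1)^jij+(-1)^{j+l}il+i\,\overline{j+l}+\bi(j+l),\\
(-1)^ljl+(-1)^{j+l}il+\overline{i+j}\,l+(i+j)\bl.
\end{gather*}
Thus $c$ is a braiding. Let $R$ be its universal $R$-matrix.

Let $V$ be the module with a basis $v_1,v_{-1}$ of weights $1,-1$, on which $sv_{\pm1}=v_{\mp1}$ and $g$ acts trivially. It is absolutely simple, as $\omega^2\neq\omega^{-2}$. The map $c_{V,V}$ exchanges the lines through $v_1\otimes v_1$ and $v_{-1}\otimes v_{-1}$. It multiplies $v_1\otimes v_{-1}$ and $v_{-1}\otimes v_1$ by $\omega$, since $b(1,-1)=b(-1,1)=1$. By Lemma~\ref{trace}, $\rdim_RV=2\omega^{-1}$.
\end{proof}

\subsection{The group Hopf algebra $\kk[G_{Nn}]$}

For a group algebra no classification of universal $R$-matrices is needed.

\begin{lem}\label{group}
Let $G$ be a finite group whose order is nonzero in $\kk$, and suppose that $\gamma^m=1$ for all $\gamma\in G$. Then every root $\theta$ of $P_{\kk[G]}^{(d)}(x)$ satisfies $\theta^m=1$.
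\end{lem}

\begin{proof}
Write a universal $R$-matrix as $R=\sum_{\gamma}r_\gamma\otimes\gamma$. The equations $(\id\otimes\Delta)(R)=R_{13}R_{12}$ and $(\id\otimes\varepsilon)(R)=1$ say that the $r_\gamma$ are orthogonal idempotents with sum $1$. So $u=\sum_\gamma\gamma^{-1}r_\gamma$ satisfies $ur_\gamma=\gamma^{-1}r_\gamma$. As $u$ is central by (iii), we get $u^mr_\gamma=\gamma^{-m}r_\gamma=r_\gamma$, and hence $u^m=1$. On an absolutely simple module $M$ the element $u$ acts as a scalar, and this scalar is $\rdim_RM/\dim M$.
\end{proof}

\begin{cor}[{cf.\ \cite[Subsection 5.3]{W}}]\label{distinct}
We have $P_{A_{Nn}}^{(2)}(x)\neq P_{\kk[G_{Nn}]}^{(2)}(x)$. Consequently $A_{Nn}$ and $\kk[G_{Nn}]$ are not monoidally Morita equivalent.
\end{cor}

\begin{proof}
Every $\gamma\in G_{Nn}$ satisfies $\gamma^{2nN}=1$, whereas $(\omega^{-1})^{2nN}=(-1)^N=-1$. Apply Lemmas~\ref{root} and \ref{group}, and then Theorem~\ref{main}.
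\end{proof}

\section{Appendix: The representation ring of $A_{Nn}$}

By Lemma~\ref{model}, $A_{Nn}$ and $\kk[G_{Nn}]$ have the same modules and the same trivial module. We show that their representation rings agree, so that these rings cannot detect the difference found in Corollary~\ref{distinct}.

\begin{prop}[{cf.\ \cite[Subsection 6.2]{W}}]
The identity on isomorphism classes of finite-dimensional modules is an isomorphism between the representation rings of $A_{Nn}$ and $\kk[G_{Nn}]$, and it preserves the $*$-structure $[X]\mapsto[X^*]$.
\end{prop}

\begin{proof}
Write $X\otimes Y$ for the tensor product defined by (\ref{coprod}), and $X\boxtimes Y$ for the usual tensor product of group representations. To prove $X\otimes Y\cong X\boxtimes Y$, we may assume that $z$ acts on $Y$ as $1$ or as $-1$. In the first case the two modules are equal.

In the second case $X\otimes Y=X^\tau\boxtimes Y$, where $X^\tau$ is $X$ with the action twisted by $\tau$. All weights of $Y$ are odd, so neither $0$ nor $n$ occurs. Hence $Y=W\oplus sW$ with $W=\bigoplus_{0<j<n}Y_j$. That is, $Y=\operatorname{Ind}W$ is induced from the subgroup $H=\langle w,g\rangle$ of index $2$. On $H$ the automorphism $\tau$ is conjugation by $s$, so $X^\tau|_H\cong X|_H$. Therefore
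$$X^\tau\boxtimes Y\cong\operatorname{Ind}(X^\tau|_H\boxtimes W)\cong\operatorname{Ind}(X|_H\boxtimes W)\cong X\boxtimes Y.$$

Finally, over either Hopf algebra the dual of a simple module $X$ is the unique simple module $Y$ with $\operatorname{Hom}(Y\otimes X,\kk)\neq0$. So the two duals of $X$ are isomorphic.
\end{proof}

\end{document}
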